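\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\bt}{\boldsymbol{\tau}}
\DeclareMathOperator{\per}{per}

\begin{document}

\title[The rank at infinity of twisted Carlitz modules]
{The rank at infinity of twisted Carlitz modules\\ and the components of the resultantal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $L$-function of a twist of the $n$-th tensor power of the Carlitz module is the
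characteristic polynomial of an explicit matrix. Grishkov and Logachev lifted this matrix to
characteristic $0$, and conjectured that for $q=2$ the locus where $0$ is an eigenvalue of
multiplicity at least $i$ does not depend on $n$. We prove this conjecture. We also prove that for
$n=0$ the locus is a complete intersection, and we determine all its irreducible components. They
are indexed by forests of residue classes with $i$ nodes. The normalisation of each component is a
product of projective spaces, and its multiplicity is $i!/\prod_v h(v)$, where the $h(v)$ are the
hook lengths of the forest. For arbitrary $q$ we find the exact value of $n$ from which these loci
stop depending on $n$, and from that value on we describe their components by $q$-ary forests.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $q\ge2$, $m\ge1$ and $n\ge0$ such that $q-1$ divides $m+n$, and define $k$ by
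\[
   m+n\ =\ (q-1)(k+1).
\]
Let $P=\sum_{j=0}^{m}a_j\theta^j$ be a nonzero polynomial over an algebraically closed field $K$.
We allow $a_m=0$, and regard $P$ as a binary form of degree $m$, with a root of multiplicity
$m-\deg P$ at $\infty$. Denote by $\M(P,n)$ the $k\times k$ matrix over $K[t]$ whose entry in row
$j$ and column $l$ is the coefficient of $\theta^{qj-l}$ in $P(\theta)(t-\theta)^n$, and put
\[
   \Lambda_n(P,T)\ :=\ \det\bigl(I_k-\M(P,n)T\bigr),
   \qquad
   r_\infty(P,n)\ :=\ k-\deg_T\Lambda_n(P,T).
\]
When $q$ is a prime power and $P\in\FF_q[\theta]$, the polynomial $\Lambda_n(P,T)$ is, up to a
trivial factor, the $L$-function of the twist by $P$ of the $n$-th tensor power of the Carlitz
module. The integer $r_\infty(P,n)$ is called the \emph{rank at infinity}.

Grishkov and Logachev \cite{GL16} found that the equations for large rank at infinity are highly
dependent, even in characteristic $0$. They therefore introduced the \emph{resultantal varieties}
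\[
   X_n(m,i)\ :=\ \{\,P\in\PP^m(\CC)\ :\ r_\infty(P,n)\ge i\,\}.
\]
Their survey \cite{GL25} puts the following statement, which is Conjecture 9.3 of \cite{GL16}, first
among the things to be proved about them.

\begin{quote}
\textbf{Conjecture 4.1} (\cite{GL25}). \emph{For $q=2$ the set $X_n(m,i)$ is the same for all
$n\ge0$.}
\end{quote}

The case $i=1$ follows from the determinant evaluated in Part III of \cite{GL16}. The papers
\cite{ELS,EGL} treat further special cases and give numerical evidence.

For $q=2$ and $n=0$ write $\Lambda_0(P,T)=\sum_{j=0}^{m-1}H_jT^j$, so that $H_j$ is a form of degree
$j$ in $a_0,\dots,a_m$. Let $X(m,i)\subset\PP^m$ be the scheme
\[
   H_{m-1}=H_{m-2}=\dots=H_{m-i}=0 .
\]
Grishkov, Logachev and Zobnin \cite{GLZ22,GLZ23} constructed irreducible components of $X(m,i)$ from
binary forests weighted by roots of unity, and found their parametrisations and degrees. According
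to \cite[4.3, Problem 4.6 and Section 6]{GL25}, it remains to prove that $X(m,i)$ is a complete
intersection, to show that forests account for all components, to prove a formula for the
multiplicities, and to desingularise the components.

We prove Conjecture 4.1 and determine the components, with their multiplicities and normalisations.
The statement needs two definitions.

Suppose that $P=\ell(\theta^q)\,G(\theta)$, where $\ell$ is a form of degree $1$ and $G$ is a form of
degree $m-q$. We then call the form $\ell(\theta)G(\theta)$, of degree $m-q+1$, a
\emph{contraction} of $P$. Thus a contraction replaces $q$ roots that make up a fibre of
$x\mapsto x^q$ by their common image. Let $\rho(P)$ be the largest number of successive
contractions that can be applied to $P$.

A \emph{class of level $d$} is a residue class $v=a+q^d\ZZ$. Its \emph{children} are the $q$ classes
of level $d+1$ contained in it. A \emph{tree} is a finite, possibly empty, set $\tau$ of classes,
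called its \emph{nodes}, such that any class containing a node is a node. The \emph{hook length}
$h(v)$ of a node is the number of nodes of $\tau$ contained in $v$, counting $v$ itself. The group
$\ZZ$ acts on trees by translation, and $\per(\tau)$ denotes the size of the orbit of $\tau$. A
\emph{forest of type $(u,i)$} is a multiset $F$ of $u$ orbits of trees having $i$ nodes in total.
If the orbit of $\tau$ occurs $u_\tau$ times in $F$, we put
\[
   d(F)\ :=\ u!\,\prod_\tau\frac{\per(\tau)^{u_\tau}}{u_\tau!},
   \qquad\qquad
   \mu(F)\ :=\ \frac{i!}{\prod_v h(v)} .
\]
The first product runs over the distinct orbits in $F$, including that of the empty tree. The second
runs over all $i$ nodes.

\begin{theorem}\label{thm:main}
Let $q=2$, $K=\CC$ and $0\le i\le m-1$. Then:
\begin{enumerate}
\item[(i)] $r_\infty(P,n)=\rho(P)$ for every $P$ and every $n\ge0$;
\item[(ii)] $X(m,i)$ is a complete intersection of codimension $i$, and its irreducible components
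$Y_F$ are in bijection with the forests $F$ of type $(m-i,i)$;
\item[(iii)] $Y_F$ has degree $d(F)$, and its normalisation is the smooth variety
$\prod_\tau\PP^{u_\tau}$;
\item[(iv)] the multiplicity of $Y_F$ in $X(m,i)$ is $\mu(F)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:conj}
Conjecture 4.1 of \cite{GL25} is true.
\end{corollary}

\begin{corollary}\label{cor:exponent}
Let $q=2$, $n\ge0$ and $1\le i\le m-1$. Let $H\in\ZZ[a_0,\dots,a_m]$ be the coefficient of a monomial
$t^aT^b$ in $\Lambda_n(P,T)$, with $b>k-i$. Then $H^{i!}$ lies in the ideal of
$\QQ[a_0,\dots,a_m]$ generated by $H_{m-1},\dots,H_{m-i}$.
\end{corollary}

For example, $X(3,2)$ is the conic $a_1+a_2=a_1a_2-a_0a_3=0$. It is traced out by the forms
$(\theta+s)(\theta^2-s)$ and corresponds to the tree $\{\ZZ,2\ZZ\}$, of period $2$. The scheme
$X(4,2)$ has degree $6$. It consists of a quartic surface with multiplicity $1$ and of the plane
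$a_1=a_3=0$ with multiplicity $2$.

For $q=2$ and $n=0$ the matrix $(a_{2j-l})$ is also the transition matrix of a refinement equation.
The role of pairs of roots $\pm x$ is classical in that subject \cite{CDM,JW}, and Protasov \cite{P}
described the kernels and root subspaces of such matrices by binary trees of roots; see \cite{LLR}
for these trees in other bases. The idea of contraction, and in substance the case $n=0$ of (i),
belong to that theory. The use of forests to parametrise components is due to \cite{GLZ22,GLZ23}.
Our residue classes record the roots of unity that serve there as weights. We do not rely on the
constructions of those papers, and we do not compare the two labellings term by term.

Two further arguments are needed. A Wronskian eliminates the variable $t$, which allows us to treat
all $n$ at once. Contraction is then viewed as a correspondence between $\PP^{m-1}$ and $\PP^m$, and
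we show that it carries the cycle of $X(m-1,i-1)$ to the cycle of $X(m,i)$. The multiplicity of $Y_F$
therefore counts the ways of growing $F$ one node at a time.

Section \ref{sec:general} deals with arbitrary $q$, for which \cite[Sections 5 and 6]{GL25} asks for
an analogue of Conjecture 4.1 and of the description by forests. We show that $r_\infty(P,n)=\rho(P)$
holds for all $P$ exactly when
\begin{equation}\label{eq:range}
   k\ \ge\ \Bigl\lfloor\frac mq\Bigr\rfloor+\Bigl\lfloor\frac{m-1}q\Bigr\rfloor ,
\end{equation}
and we list the components in this range (Theorem \ref{thm:general}). Section \ref{sec:charp}
concerns fields of positive characteristic.

\section{The matrix as an operator}\label{sec:matrix}

Sections \ref{sec:matrix}--\ref{sec:trees} are written for arbitrary $q\ge2$. Let $V_j$ be the space
of polynomials in $\theta$ of degree less than $j$. Define a linear map $C$ by
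\[
   C\Bigl(\sum_{j\ge0}c_j\theta^j\Bigr)\ =\ \sum_{j\ge1}c_{qj-1}\,\theta^{j-1}.
\]
It satisfies $C\bigl(f(\theta^q)g\bigr)=f\,C(g)$. If $f\in V_{k+n}$ then $\deg(Pf)\le qk+q-2$, so we
obtain a $K$-linear map
\[
   \gamma_P\colon V_{k+n}\longrightarrow V_k,\qquad f\longmapsto C(Pf).
\]
In the basis $1,\theta,\dots,\theta^{k-1}$, the matrix $\M(P,n)$ represents the endomorphism
\begin{equation}\label{eq:operator}
   g\ \longmapsto\ \gamma_P\bigl((t-\theta)^n g\bigr)
\end{equation}
of $V_k\otimes K(t)$. The integer $r_\infty(P,n)$ is the algebraic multiplicity of its eigenvalue $0$.

\begin{remark}\label{rem:convention}
The $L$-function of \cite[Theorem 3.3]{GL16} is computed from the matrix of size $k+1$ given by the
same rule. Its last row is $(0,\dots,0,(-1)^na_m)$, so the determinant is
$(1-(-1)^na_mT)\Lambda_n(P,T)$. If the rank at infinity is defined with this larger matrix, it
increases by $1$ when $a_m=0$ and is unchanged otherwise. The correction does not involve $n$.
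\end{remark}

\begin{lemma}\label{lem:wronskian}
Suppose that $K$ has characteristic $0$, or that $n\le1$. Then $r_\infty(P,n)=0$ if and only if
$\gamma_P$ is surjective.
\end{lemma}

\begin{proof}
If \eqref{eq:operator} is invertible then $\gamma_P$ is surjective. Conversely, let $\gamma_P$ be
surjective, so that its kernel has a basis $f_1,\dots,f_n\in K[\theta]$. If \eqref{eq:operator} kills
$g$, then $(t-\theta)^ng=\sum_jc_jf_j$ with $c_j\in K(t)$. Differentiating in $\theta$ and setting
$\theta=t$ gives
\[
   \sum_{j=1}^{n}c_j\,f_j^{(l)}(t)=0\qquad(0\le l<n).
\]
The determinant of this system is the Wronskian of $f_1,\dots,f_n$. It is nonzero under either
hypothesis, because the $f_j$ are linearly independent over $K$. Hence all $c_j$ vanish, and $g=0$.
\end{proof}

Write
\[
   P=\sum_{j=0}^{q-1}\theta^jP_j(\theta^q),\qquad e_j=\Bigl\lfloor\frac{m-j}q\Bigr\rfloor ,
\]
and regard $P_j$ as a section of $\OO(e_j)$ on $\PP^1$. Let $I_P$ be the homogeneous ideal generated
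by the binary forms $P_0,\dots,P_{q-1}$. In this notation \eqref{eq:range} reads $k\ge e_0+e_1$.

\begin{lemma}\label{lem:ideal}
The image of $\gamma_P$ is the part of degree $k-1$ of $I_P$. If the $P_j$ have no common zero on
$\PP^1$ and $k\ge e_0+e_1$, then $\gamma_P$ is surjective.
\end{lemma}

\begin{proof}
Write $f\in V_{k+n}$ as $\sum_{j=0}^{q-1}\theta^{q-1-j}f_j(\theta^q)$. Then
$\gamma_P(f)=\sum_jP_jf_j$, and the only constraint on $f_j$ is
$\deg f_j\le\lfloor(k+n-q+j)/q\rfloor$. The integers $k+n-q+j$ and $m-j$ add up to $qk-1$, so this
bound equals $k-1-e_j$. This proves the first assertion.

If the $P_j$ have no common zero, they define an exact sequence of sheaves
\[
   0\longrightarrow\mathcal K\longrightarrow\bigoplus_j\OO(k-1-e_j)\longrightarrow\OO(k-1)
   \longrightarrow0,
\]
and $\gamma_P$ is the map induced on global sections. The Koszul complex of the $P_j$ is exact, so
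$\mathcal K$ is a quotient of $\bigoplus_{j<l}\OO(k-1-e_j-e_l)$. Each of these line bundles has degree
at least $k-1-e_0-e_1\ge-1$, and hence has no $H^1$. As $H^1$ is right exact on a curve,
$H^1(\mathcal K)=0$.
\end{proof}

\section{Contractions}\label{sec:contractions}

\begin{lemma}\label{lem:common}
The form $P$ has a contraction if and only if $P_0,\dots,P_{q-1}$ have a common zero on $\PP^1$.
\end{lemma}

\begin{proof}
The equation $P=\ell(\theta^q)G$ with $\deg G\le m-q$ is equivalent to the $q$ equations
$P_j=\ell\,G_j$ with $\deg G_j\le e_j-1$, where $G=\sum_j\theta^jG_j(\theta^q)$.
\end{proof}

A contraction can exist only if $m\ge q$, and then $k\ge1$. It replaces the pair $(m,k)$ by
$(m-q+1,k-1)$.

\begin{lemma}\label{lem:contract}
Let $P=\ell(\theta^q)G$ and $P'=\ell G$. Then $\Lambda_n(P,T)=\Lambda_n(P',T)$. In particular
$r_\infty(P,n)=r_\infty(P',n)+1$.
\end{lemma}

\begin{proof}
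We work over $K(t)$. For $g\in V_k$ the polynomial $G(t-\theta)^ng$ has degree at most $qk-2$. Hence
$B(g)=C\bigl(G(t-\theta)^ng\bigr)$ defines a map $B\colon V_k\to V_{k-1}$. Let
$A\colon V_{k-1}\to V_k$ be multiplication by $\ell$. The operator \eqref{eq:operator} is $AB$ for $P$
and $BA$ for $P'$, and $\det(1-TAB)=\det(1-TBA)$.
\end{proof}

\begin{proposition}\label{prop:rank}
Suppose that $K$ has characteristic $0$, or that $n\le1$. If \eqref{eq:range} holds, then
$r_\infty(P,n)=\rho(P)$ for every $P$.
\end{proposition}

\begin{proof}
We first check that contraction preserves \eqref{eq:range}. The left side decreases by $1$. The right
side becomes
\[
   \Bigl\lfloor\frac{m+1}q\Bigr\rfloor+\Bigl\lfloor\frac mq\Bigr\rfloor-2
   \ \le\ \Bigl\lfloor\frac{m-1}q\Bigr\rfloor+\Bigl\lfloor\frac mq\Bigr\rfloor-1,
\]
where we used $q\ge2$.

Now apply $\rho(P)$ successive contractions to $P$, and call the result $R$. By maximality $R$ has no
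contraction. Lemmas \ref{lem:common} and \ref{lem:ideal} show that $\gamma_R$ is surjective, so
$r_\infty(R,n)=0$ by Lemma \ref{lem:wronskian}. Lemma \ref{lem:contract} gives
$r_\infty(P,n)=\rho(P)$.
\end{proof}

\section{The forms attached to a forest}\label{sec:trees}

In this section $K=\CC$, and forms are taken up to a nonzero scalar. We fix $i\ge0$ with
$u:=m-(q-1)i\ge1$, an integer $D\ge i$, and a primitive $q^D$-th root of unity $\zeta$.

A \emph{leaf} of a tree $\tau$ is a class $v\notin\tau$ such that $\tau\cup\{v\}$ is a tree. The only
leaf of the empty tree is $\ZZ$, and adjoining a leaf to $\tau$ replaces that leaf by its $q$ children.
It follows that $\tau$ has $1+(q-1)|\tau|$ leaves, that they have level at most $|\tau|$, and that
they form a partition of $\ZZ$. They determine $\tau$, whose nodes are the classes that strictly
contain a leaf.

For $w\in\PP^1$ and a class $v=a+q^d\ZZ$ with $d\le D$, put
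\[
   x_v(w)\ :=\ (\zeta^aw)^{q^{D-d}}\ \in\ \PP^1 .
\]
If $d<D$, the points $x_{v'}(w)$, for $v'$ a child of $v$, make up the fibre of $x\mapsto x^q$ over
$x_v(w)$, counted with multiplicity. This includes the cases $w=0$ and $w=\infty$.

For $|\tau|\le D$ let $G_\tau(w)$ be the form whose roots are the $x_v(w)$, with $v$ running over the
leaves of $\tau$. Then
\begin{equation}\label{eq:translate}
   G_{\tau+1}(w)\ =\ G_\tau(\zeta w).
\end{equation}
A tuple $\bt=(\tau_1,\dots,\tau_u)$ of trees with $i$ nodes in total defines a morphism
\[
   G_{\bt}\colon(\PP^1)^u\longrightarrow\PP^m,\qquad
   (w_1,\dots,w_u)\longmapsto\prod_{j=1}^uG_{\tau_j}(w_j).
\]
By \eqref{eq:translate} its image depends only on the forest $F$ represented by $\bt$. We denote this
irreducible closed subvariety by $Y_F$. Note that exactly $d(F)$ tuples represent $F$.

\begin{lemma}\label{lem:union}
The set $\{P\in\PP^m:\rho(P)\ge i\}$ is the union of the $Y_F$ over the forests $F$ of type $(u,i)$.
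\end{lemma}

\begin{proof}
We use induction on $i$, with $u$ and $D$ fixed. For $i=0$ the statement says that a form of degree $u$
is a product of $u$ linear forms.

Let $i\ge1$, let $\bt'$ have $i-1$ nodes, and let $v$ be a leaf of its $j$-th tree. Write
$\bt'\cup v$ for the tuple obtained by adjoining $v$ to that tree. If $\ell$ is the linear form with
root $x_v(w_j)$, the description of the fibres of $x\mapsto x^q$ gives
\begin{equation}\label{eq:grow}
   G_{\bt'}(w)=\ell\,G\qquad\Longrightarrow\qquad G_{\bt'\cup v}(w)=\ell(\theta^q)\,G .
\end{equation}
Every tuple with $i$ nodes has the form $\bt'\cup v$. So every point of a $Y_F$ has a contraction with
$\rho\ge i-1$, and therefore has $\rho\ge i$.

Conversely, let $\rho(P)\ge i$. Then $P=\ell(\theta^q)G$ with $\rho(\ell G)\ge i-1$, and by induction
$\ell G=G_{\bt'}(w)$ for some $\bt'$ and $w$. The root of $\ell$ is one of the points $x_v(w_j)$, and
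\eqref{eq:grow} gives $P=G_{\bt'\cup v}(w)$.
\end{proof}

\begin{lemma}\label{lem:curve}
The map $w\mapsto G_\tau(w)$ factors through $s=w^{q^D/\per(\tau)}$. The resulting morphism $g_\tau$,
from the $s$-line to a projective space, satisfies $g_\tau^*\OO(1)=\OO(\per(\tau))$.
\end{lemma}

\begin{proof}
The period of $\tau$ divides $q^D$. By \eqref{eq:translate} the map is invariant under
$w\mapsto\zeta^{\per(\tau)}w$, and $s$ is the quotient of $\PP^1$ by the group this generates. The
function $x_v$ has degree $q^{D-d}$ for a leaf $v$ of level $d$. Since the leaves partition $\ZZ$, these
degrees add up to $q^D$. So $\OO(1)$ pulls back to $\OO(q^D)$ on the $w$-line, and to
$\OO(\per(\tau))$ on the $s$-line.
\end{proof}

Choose one tree in each orbit, and represent each forest by a tuple of chosen trees. The product
$\prod_jg_{\tau_j}(s_j)$ is symmetric in the variables that belong to equal trees. It therefore
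induces a surjective morphism
\[
   \nu_F\colon\ \prod_\tau\operatorname{Sym}^{u_\tau}\PP^1\ =\ \prod_\tau\PP^{u_\tau}
   \ \longrightarrow\ Y_F .
\]

\begin{lemma}\label{lem:normal}
The morphism $\nu_F$ is finite and birational, and $\deg Y_F=d(F)$. Distinct forests of type $(u,i)$
give distinct varieties $Y_F$.
\end{lemma}

\begin{proof}
Let $\eta_\tau$ be the hyperplane class of $\PP^{u_\tau}$. By Lemma \ref{lem:curve} the hyperplane
class of $\PP^m$ pulls back to $\sum_\tau\per(\tau)\eta_\tau$. This class is ample, so $\nu_F$ is
finite. Its $u$-th power has degree $d(F)$.

All our maps are defined over $\overline\QQ$. Take $w_1,\dots,w_u$ algebraically independent over
$\overline\QQ$, and suppose that
\[
   \prod_{j=1}^uG_{\tau_j}(w_j)\ =\ \prod_{j=1}^uG_{\tau'_j}(w'_j),
\]
where all the trees are chosen ones and $w'_j\in\PP^1$. It suffices to show that, after renumbering,
$\tau'_j=\tau_j$ and $s'_j=s_j$ for all $j$. Indeed, a generic point of $Y_F$ then has a single
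preimage under $\nu_F$ and lies on no other $Y_{F'}$.

The left side has no root at $0$ or $\infty$, so $w'_j\in\CC^\times$. Call $x,y\in\CC^\times$
equivalent if $x^{q^a}=y^{q^b}$ for some $a,b\ge0$. Every root of $G_\tau(w)$ is equivalent to $w$, and
the $w_j$ are pairwise inequivalent. The roots thus fall into exactly $u$ equivalence classes, and
each factor on either side accounts for one whole class. After renumbering, the factors agree one by
one.

We drop the index and consider $G_\tau(w)=G_{\tau'}(w')$. The product of the roots of $G_\tau(w)$ is
$w^{q^D}$ times a root of unity, so $w'/w$ is a root of unity. As $w$ is transcendental, an equality
$x_v(w)=x_{v'}(w')$ between roots forces $v$ and $v'$ to have the same level $d$. Raising it to the
power $q^d$ gives $w^{q^D}=w'^{\,q^D}$. Hence $w'=\zeta^bw$ for some $b$, and
$G_\tau(w)=G_{\tau'+b}(w)$.

The points $x_v(w)$ are distinct for distinct classes $v$. So $\tau$ and $\tau'+b$ have the same
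leaves, and are equal. By our choice of trees $\tau'=\tau$. Then $\per(\tau)$ divides $b$, which gives
$s'=s$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For $q=2$ we have $k=m+n-1$, while the right side of \eqref{eq:range} is $m-1$. So (i) is a case of
Proposition \ref{prop:rank}.

By (i) and Lemma \ref{lem:union}, the support of $X(m,i)$ is the union of the $Y_F$ over the forests of
type $(u,i)$, where $u=m-i$. By Lemma \ref{lem:normal} these are distinct irreducible varieties of
dimension $u$. As $X(m,i)$ is defined by $i$ equations, it is a complete intersection. This proves
(ii). Part (iii) follows from Lemma \ref{lem:normal}, since a finite birational morphism from a smooth
variety is the normalisation.

For (iv) we compute the fundamental cycle $[X(m,i)]$. We use three facts from \cite{F}. The cycle of a
complete intersection in a smooth variety is the intersection product of its defining divisors
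(Proposition 7.1). Intersection with Cartier divisors satisfies the projection formula and commutes
with flat pull-back (Proposition 2.3). In a fibre square, flat pull-back commutes with proper
push-forward (Proposition 1.7). All intersections below have the expected dimension, so these
statements are equalities of cycles.

\subsection*{The recursion}
Let $m\ge2$, and let $E=\PP^1\times\PP^{m-2}$ be the variety of pairs $(\ell,G)$ of forms of degrees $1$
and $m-2$. Define
\[
   \alpha\colon E\to\PP^m,\quad(\ell,G)\mapsto\ell(\theta^2)G,
   \qquad\qquad
   \beta\colon E\to\PP^{m-1},\quad(\ell,G)\mapsto\ell G .
\]
Both maps pull $\OO(1)$ back to $\OO(1,1)$, so both are finite. The map $\beta$ is flat, being a finite
morphism between smooth varieties of the same dimension. We claim that
\begin{equation}\label{eq:recursion}
   [X(m,i)]\ =\ \alpha_*\beta^*\,[X(m-1,i-1)]\qquad(1\le i\le m-1).
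\end{equation}

By (i), the zero set of $H_{m-1}$ is the irreducible hypersurface $\alpha(E)$. The divisor of $H_{m-1}$
has degree $m-1$. So has $\alpha_*[E]$, because the top self-intersection of $\OO(1,1)$ on $E$ is $m-1$.
Hence the divisor of $H_{m-1}$ is $\alpha_*[E]$.

Let $H'_j$ denote the coefficients of $\Lambda_0$ for forms of degree $m-1$. Lemma \ref{lem:contract}
gives $H_j\circ\alpha=H'_j\circ\beta$ for $j\le m-2$. Now $[X(m,i)]$ is the intersection of
$\alpha_*[E]$ with the divisors of $H_{m-2},\dots,H_{m-i}$. By the projection formula it is the image
under $\alpha_*$ of the cycle cut out on $E$ by
$H'_{m-2}\circ\beta,\dots,H'_{m-i}\circ\beta$. That cycle is $\beta^*[X(m-1,i-1)]$, which proves
\eqref{eq:recursion}.

\subsection*{The effect on a tuple of trees}
For a tuple $\bt$ of $u$ trees with at most $i$ nodes in total, put
\[
   Z(\bt)\ :=\ \frac1{2^{Du}\,u!}\,(G_{\bt})_*\bigl[(\PP^1)^u\bigr].
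\]
By \eqref{eq:translate} this cycle depends only on the forest $F$ represented by $\bt$. By Lemmas
\ref{lem:curve} and \ref{lem:normal}, the degree of $G_{\bt}$ onto its image is
$\prod_j(2^D/\per(\tau_j))\cdot\prod_\tau u_\tau!$. Therefore
\begin{equation}\label{eq:Z}
   Z(\bt)\ =\ [Y_F]/d(F).
\end{equation}

Suppose that $\bt'$ has $i-1$ nodes, so that $G_{\bt'}$ maps to $\PP^{m-1}$. As a scheme over
$\PP^{m-1}$, the variety $E$ is the incidence divisor $\{(x,R):R(x)=0\}$ in $\PP^1\times\PP^{m-1}$. Its
pull-back along $G_{\bt'}$ is a divisor in $\PP^1\times(\PP^1)^u$. By the definition of $G_{\bt'}$, this
divisor is the sum of the graphs of the maps $w\mapsto x_v(w_j)$, one for each leaf $v$ of each tree
$\tau'_j$. By \eqref{eq:grow}, the map from such a graph to $\PP^m$ induced by $\alpha$ is
$G_{\bt'\cup v}$. Base change now gives
\begin{equation}\label{eq:step}
   \alpha_*\beta^*Z(\bt')\ =\ \sum_vZ(\bt'\cup v),
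\end{equation}
where $v$ runs over the leaves of all the trees of $\bt'$.

\subsection*{Counting}
We start from $[X(u,0)]=[\PP^u]=Z(\emptyset,\dots,\emptyset)$ and apply \eqref{eq:recursion} and
\eqref{eq:step} in degrees $u+1,\dots,m$. The result is
\[
   [X(m,i)]\ =\ \sum_{\bt}N(\bt)\,Z(\bt).
\]
Here $\bt$ runs over the tuples of $u$ trees with $i$ nodes, and $N(\bt)$ is the number of orderings of
these nodes in which every node precedes its children. The hook length formula for forests
\cite[\S5.1.4, Exercise 20]{K} states that this number is $i!/\prod_vh(v)$. Each forest $F$ is
represented by $d(F)$ tuples, so \eqref{eq:Z} yields
\[
   [X(m,i)]\ =\ \sum_F\mu(F)\,[Y_F].
\]
This is (iv). \qed

\section{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
By Theorem \ref{thm:main}(i), $X_n(m,i)=\{P:\rho(P)\ge i\}$ for all $n$ and $i$, and $\rho$ does not
involve $n$. By Remark \ref{rem:convention} the conclusion persists if the trivial factor is included
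in the definition of the rank at infinity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exponent}]
Let $S=\CC[a_0,\dots,a_m]$ and $J=(H_{m-1},\dots,H_{m-i})$. By Theorem \ref{thm:main}(ii) the ideal $J$
is a complete intersection, so it has no embedded primes. Its minimal primes are the ideals
$\mathfrak p_F$ of the $Y_F$. Hence $S/J$ embeds in the product of the Artinian local rings
$(S/J)_{\mathfrak p_F}$. By (iv) these rings have lengths $\mu(F)\le i!$.

The polynomial $H$ vanishes on $X_n(m,i)$, so it lies in every $\mathfrak p_F$ by Corollary
\ref{cor:conj}. Thus $H^{i!}$ is zero in each of the local rings, and $H^{i!}\in J$. Membership in an
ideal descends from $\CC$ to $\QQ$.
\end{proof}

\section{Values and consistency checks}\label{sec:values}

Let $q=2$. Up to translation, the nonempty trees with at most four nodes are the chains
$A_j=\{2^d\ZZ:0\le d<j\}$ for $1\le j\le4$, of period $2^{j-1}$, and the three trees
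\[
   B=\{\ZZ,\ 2\ZZ,\ 1+2\ZZ\},\qquad
   B'=\{\ZZ,\ 2\ZZ,\ 4\ZZ,\ 2+4\ZZ\},\qquad
   B''=B\cup\{4\ZZ\},
\]
of periods $1$, $2$ and $4$. Table \ref{tab:values} gives the resulting components for $2\le i\le4$.
For $i=1$ there is one component, of degree $m-1$ and multiplicity $1$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|c|c}
$i$ & nonempty trees of $F$ & $d(F)$ & $\mu(F)$\\ \hline
$2$ & $A_2$ & $2u$ & $1$\\
    & $A_1,A_1$ & $\binom u2$ & $2$\\ \hline
$3$ & $A_3$ & $4u$ & $1$\\
    & $B$ & $u$ & $2$\\
    & $A_2,A_1$ & $2u(u-1)$ & $3$\\
    & $A_1,A_1,A_1$ & $\binom u3$ & $6$\\ \hline
$4$ & $A_4$ & $8u$ & $1$\\
    & $B'$ & $2u$ & $2$\\
    & $B''$ & $4u$ & $3$\\
    & $A_3,A_1$ & $4u(u-1)$ & $4$\\
    & $A_2,A_2$ & $2u(u-1)$ & $6$\\
    & $B,A_1$ & $u(u-1)$ & $8$\\
    & $A_2,A_1,A_1$ & $u(u-1)(u-2)$ & $12$\\
    & $A_1,A_1,A_1,A_1$ & $\binom u4$ & $24$
\end{tabular}
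\medskip
\caption{Components of $X(m,i)$, with $u=m-i$. A row is absent when it has more than $u$ trees.}
\label{tab:values}
\end{table}

In each block of the table, $\sum_Fd(F)\mu(F)=u(u+1)\cdots(u+i-1)$. This is the product of the degrees
of $H_{m-i},\dots,H_{m-1}$, as B\'ezout's theorem requires; compare \cite[(4.4)]{GL25}. The identity can
be seen directly for all $i$. Its left side counts the ways of adjoining $i$ leaves in succession to
$u$ empty trees, and there are $u+j$ leaves to choose from after $j$ steps.

The first multiplicity greater than $1$ can also be checked by hand. For $m=4$,
\[
   H_2=a_1(a_2-a_4)+a_3(a_2-a_0)+a_1a_3,\qquad H_3=a_4a_1^2-a_2a_1a_3+a_0a_3^2 .
\]
At a general point of the plane $a_1=a_3=0$ these vanish to orders $1$ and $2$, and their leading forms
in $a_1,a_3$ are coprime. The plane therefore has multiplicity $2$.

\section{Arbitrary $q$}\label{sec:general}

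For $q>2$ condition \eqref{eq:range} is a real restriction. It asks that $n$ be at least about
$(1-2/q)m$.

\begin{theorem}\label{thm:general}
Let $q\ge2$, $K=\CC$ and $m+n=(q-1)(k+1)$.
\begin{enumerate}
\item[(i)] The equality $r_\infty(P,n)=\rho(P)$ holds for all $P\in\PP^m$ if and only if
\eqref{eq:range} holds.
\item[(ii)] Assume \eqref{eq:range}, and put $u=m-(q-1)i$. If $u\le0$ then $X_n(m,i)$ is empty. If
$u\ge1$, its irreducible components are the varieties $Y_F$, for $F$ a forest of type $(u,i)$. Each
has codimension $(q-1)i$, degree $d(F)$ and normalisation $\prod_\tau\PP^{u_\tau}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The sufficiency of \eqref{eq:range} is Proposition \ref{prop:rank}. A contraction always has degree at
least $1$, so $\rho(P)\ge i$ forces $u\ge1$. The rest of (ii) follows from Lemmas \ref{lem:union} and
\ref{lem:normal}.

Suppose now that $k<e_0+e_1$. For $m<q$ we would have $e_0+e_1=0$, and for $m=q$ we would have
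$e_0+e_1=1\le k$. So $m>q$, which gives $e_0\ge e_1\ge1$ and $k\ge1$. Take
\[
   P\ =\ \theta^{qe_0}+\theta .
\]
In homogeneous coordinates $P_0=x^{e_0}$ and $P_1=y^{e_1}$, and the other $P_j$ are zero. These forms
have no common zero, so $\rho(P)=0$ by Lemma \ref{lem:common}. On the other hand, the ideal
$(x^{e_0},y^{e_1})$ omits a monomial in every degree from $0$ to $e_0+e_1-2$, and in particular in
degree $k-1$. Lemmas \ref{lem:ideal} and \ref{lem:wronskian} give $r_\infty(P,n)\ge1$.
\end{proof}

For instance, let $q=3$, $m=7$ and $P=\theta^6+\theta$. Then
\[
   \M(P,1)=\begin{pmatrix}-1&t&0\\0&0&0\\0&-1&t\end{pmatrix},
\]
so $r_\infty(P,1)=1$, whereas $r_\infty(P,n)=0$ for all odd $n\ge3$. Thus Conjecture 4.1 does not
extend to $q=3$ without a lower bound on $n$.

\section{Positive characteristic}\label{sec:charp}

For $n\le1$, Sections \ref{sec:matrix} and \ref{sec:contractions} make no assumption on $K$. They
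therefore apply to the twists of the Carlitz module itself.

\begin{proposition}\label{prop:carlitz}
Let $q$ be a prime power, and let $P\in\FF_q[\theta]$ have degree $m=(q-1)(k+1)-1$, with $k\ge1$. The
$L$-function of the twist of the Carlitz module by $P$ has the maximal degree $k+1$ in $T$ if and only
if $I_P$ contains every form of degree $k-1$.
\end{proposition}

\begin{proof}
By Remark \ref{rem:convention} the $L$-function is $(1+a_mT)\Lambda_1(P,T)$, and $a_m\ne0$. Apply Lemmas
\ref{lem:wronskian} and \ref{lem:ideal} with $n=1$.
\end{proof}

\begin{proposition}\label{prop:odd}
Let $q=2$. The equality $r_\infty(P,n)=\rho(P)$ holds for all $n$ if the characteristic of $K$ is not
$2$, and for $n\le1$ in characteristic $2$.
\end{proposition}

\begin{proof}
The case $n\le1$ is Proposition \ref{prop:rank}. Let the characteristic be different from $2$. By Lemma
\ref{lem:contract} we may assume that $P$ has no contraction. Consider $Q=P(\theta)(t-\theta)^n$ as a
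form of degree $m+n$ over an algebraic closure of $K(t)$. Since $-t$ is not a root of $Q$, this form has
no contraction either. The case $n=0$ shows that $\M(Q,0)=\M(P,n)$ is invertible.
\end{proof}

\begin{remark}
In characteristic $2$ the number of components can drop. Take $q=2$, $n\le1$, $m=6$ and $i=5$, so that a
forest is a single tree. The numbers of nodes at successive levels form one of the five sequences
\[
   (1,1,1,1,1),\quad(1,1,1,2),\quad(1,1,2,1),\quad(1,2,1,1),\quad(1,2,2).
\]
Each of the first four determines one orbit of trees. The last determines two, according as the two
classes modulo $4$ are adjacent or opposite. So there are six components over $\CC$.

Over $\overline\FF_2$ the proof of Lemma \ref{lem:union} goes through with $\zeta=1$. The curve $Y_F$ then
depends only on the sequence, and there are at most five components. Conjecture 0.6 of \cite{GL16}
predicts that the number of components is the same in both characteristics, so it fails for $q=2$.
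\end{remark}

\section{Questions}

\begin{enumerate}
\item[(1)] Let $q>2$ and suppose that \eqref{eq:range} fails. What are the components of $X_n(m,i)$?
Lemmas \ref{lem:wronskian} and \ref{lem:ideal} identify $X_n(m,1)$ with the locus where $I_P$ omits a
form of degree $k-1$. We have no such description for $i\ge2$.
\item[(2)] What is the least exponent that can replace $i!$ in Corollary \ref{cor:exponent} for a given
coefficient $H$? Some small values are tabulated in \cite{EGL}.
\end{enumerate}

\begin{thebibliography}{GLZ23}

\bibitem[CDM]{CDM} A.~S. Cavaretta, W.~Dahmen and C.~A. Micchelli, \emph{Stationary subdivision},
Mem. Amer. Math. Soc. \textbf{93} (1991), no.~453.

\bibitem[EGL]{EGL} S.~Ehbauer, A.~Grishkov and D.~Logachev, \emph{Explicit statement of a conjecture on
resultantal varieties}, arXiv:2209.04044.

\bibitem[ELS]{ELS} S.~Ehbauer, D.~Logachev and M.~Sarraff de Nascimento, \emph{Some cases of a conjecture
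on $L$-functions of twisted Carlitz modules}, Comm. Algebra \textbf{46} (2018), 2130--2145.

\bibitem[F]{F} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GL16]{GL16} A.~Grishkov and D.~Logachev, \emph{Resultantal varieties related to zeroes of
$L$-functions of Carlitz modules}, Finite Fields Appl. \textbf{38} (2016), 116--176.

\bibitem[GL25]{GL25} A.~Grishkov and D.~Logachev, \emph{Analytic ranks of twists of Carlitz modules -- a
survey of results}, arXiv:2509.16160.

\bibitem[GLZ22]{GLZ22} A.~Grishkov, D.~Logachev and A.~Zobnin, \emph{$L$-functions of Carlitz modules,
resultantal varieties and rooted binary trees -- I}, J. Number Theory \textbf{238} (2022), 269--312.

\bibitem[GLZ23]{GLZ23} A.~Grishkov, D.~Logachev and A.~Zobnin, \emph{$L$-functions of Carlitz modules,
resultantal varieties and rooted binary trees -- II}, J. Algebra Appl. \textbf{22} (2023), 2350125.

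\bibitem[JW]{JW} R.-Q. Jia and J.~Wang, \emph{Stability and linear independence associated with wavelet
decompositions}, Proc. Amer. Math. Soc. \textbf{117} (1993), 1115--1124.

\bibitem[K]{K} D.~E. Knuth, \emph{The art of computer programming, Vol.~3: Sorting and searching},
Addison-Wesley, 1973.

\bibitem[LLR]{LLR} C.-K. Lai, K.-S. Lau and H.~Rao, \emph{Spectral structure of digit sets of
self-similar tiles on $\mathbb R^1$}, arXiv:1110.6398.

\bibitem[P]{P} V.~Yu. Protasov, \emph{Spectral factorization of $2$-block Toeplitz matrices and refinement
equations}, St.~Petersburg Math. J. \textbf{18} (2007), 607--646.

\end{thebibliography}

\end{document}
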